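\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\RR{{\mathbb{R}}}
\newcommand\CC{{\mathbb{C}}}
\newcommand\PP{{\mathbb{P}}}
\newcommand\Pol{{\mathcal{P}}}
\newcommand\VV{{\mathcal{V}}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\re{\operatorname{Re}}
\newcommand\half{\lfloor d/2\rfloor}

\begin{document}

\title{Real algebraic hypersurfaces of maximal finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type of a real hypersurface of $\CC^n$ at a point is its maximal
order of contact with complex curves through this point. D'Angelo
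showed that for an algebraic hypersurface of degree $d$ the type is
either infinite or at most $2d(d-1)^{n-1}$. We prove that the largest
finite value is exactly $d^2(d-1)^{n-2}$, for all $n\ge 2$ and
$d\ge 2$. For pseudoconvex hypersurfaces we prove that it is exactly
$2d\lfloor d/2\rfloor^{n-1}$. We also determine the largest finite type
of generic real algebraic submanifolds of higher codimension.
\end{abstract}

\maketitle

\section{Introduction}

In 1972 Kohn \cite{Kohn} introduced points of finite type on real
hypersurfaces of $\CC^2$, in order to study the boundary regularity of
the $\bar\partial$-equation. The notion was extended to all dimensions
by D'Angelo \cite{DA82}. Let $M=\{r=0\}$ be a real hypersurface through
the origin of $\CC^n$, where $n\ge2$ and $dr(0)\ne0$. By an {\it arc} we
mean a nonconstant holomorphic germ $\gamma:(\CC,0)\to(\CC^n,0)$. The
{\it type} of $M$ at the origin is
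$$\Delta(M)=\sup_\gamma\frac{\ord(r\circ\gamma)}{\ord\gamma},$$
where $\gamma$ runs over all arcs and $\ord$ is the order of vanishing
at $0$. Catlin \cite{Cat83}, \cite{Cat87} proved that a boundary point
of a smoothly bounded pseudoconvex domain has finite type exactly when
the $\bar\partial$-Neumann problem on $(0,1)$-forms is subelliptic
there, and that the gain is at most $1/\Delta(M)$.

We say that $M$ is {\it algebraic of degree at most $d$} if $r$ can be
chosen to be a real polynomial of total degree at most $d$ in $z$ and
$\bar z$. For such hypersurfaces D'Angelo \cite{DA83} (see also
\cite{DA93}) obtained in 1983 an analogue of B\'ezout's theorem: if the
type is finite, then
\begin{equation}\label{DAbound}
\Delta(M)\le 2d(d-1)^{n-1}.
\end{equation}
The usual examples of large type are built from squared absolute values
of a chain of binomials. With $b=\half$, the hypersurface
\begin{equation}\label{chain}
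2\re(z_2-z_1^d)+\sum_{i=3}^n|z_i-z_{i-1}^b|^2+|z_n|^{2b}=0
\end{equation}
has type $2db^{n-1}$. For large $d$ this is smaller than
\eqref{DAbound} by a factor close to $2^{n-1}$. One is thus led to ask
how large the type can really be. As far as we know, the answer was not
known in general. It lies between the two values.

\begin{theorem}\label{main}
Let $n\ge2$ and $d\ge2$. The largest finite type of a real algebraic
hypersurface of degree at most $d$ in $\CC^n$ is
$$d^2(d-1)^{n-2}.$$
\end{theorem}

In particular, the bound \eqref{DAbound} is attained only for quadrics.
Our extremal examples are built from binomials of degree $d-1$, each
multiplied by the conjugate of a coordinate instead of its own
conjugate. The difficulty is to prevent such a hypersurface from
containing a complex curve.

Pseudoconvexity is a much weaker condition than being defined by
squared absolute values as in \eqref{chain}. Nevertheless, no
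pseudoconvex hypersurface does better than \eqref{chain}.

\begin{theorem}\label{psc}
Let $n\ge2$ and $d\ge2$. The largest finite type of a real algebraic
hypersurface of degree at most $d$ in $\CC^n$ which is pseudoconvex
near the origin is
$$2d\half^{n-1}.$$
\end{theorem}

A compact real analytic subset of $\CC^n$ contains no arc, by a theorem
of Diederich and Forn\ae ss \cite{DF}. This gives the following
consequence.

\begin{corollary}
Let $r$ be a real polynomial of degree $d$ whose zero set
$M\subset\CC^n$ is compact. At any point of $M$ where $dr\ne0$ the type
is at most $d^2(d-1)^{n-2}$. It is at most $2d\half^{n-1}$ if $M$ is
pseudoconvex near this point.
\end{corollary}

Theorem~\ref{main} extends to higher codimension. Let $r_1,\dots,r_c$
be real polynomials of degree at most $d$ which vanish at the origin
and whose complex differentials $\partial r_1(0),\dots,\partial r_c(0)$
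are linearly independent. Their common zero set is, near the origin, a
{\it generic} submanifold of codimension $c$. Its type is defined as
above, with $\min_i\ord(r_i\circ\gamma)$ in the numerator.

\begin{theorem}\label{codim}
Let $1\le c\le n-1$ and $d\ge2$. The largest finite type of a generic
submanifold of codimension $c$ in $\CC^n$ defined by polynomials of
degree at most $d$ is
$$d^{c+1}(d-1)^{n-c-1}.$$
\end{theorem}

{\bf Organization of the paper.} Section~\ref{prelim} collects the
facts on valuations that we need. In Section~\ref{upper} we prove a
weighted \L ojasiewicz inequality and deduce the upper bound of
Theorem~\ref{main}. The examples which attain it are constructed in
Section~\ref{examples}. Theorem~\ref{psc} is proved in
Section~\ref{pscsection} and Theorem~\ref{codim} in
Section~\ref{codimsection}.

\section{Preliminaries}\label{prelim}

\subsection{Valuations and adapted bases}\label{bases}

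A {\it valuation} on $\CC[z]=\CC[z_1,\dots,z_n]$ is a map
$v:\CC[z]\to\RR\cup\{\infty\}$ which vanishes on $\CC^*$ and satisfies
$$v(0)=\infty,\qquad v(fg)=v(f)+v(g),\qquad v(f+g)\ge\min(v(f),v(g)).$$
Nonzero polynomials may have infinite value. Put $|v|=\min_iv(z_i)$. We
say that $v$ is {\it centered} if $|v|>0$. An arc $\gamma$ defines the
centered valuation $v_\gamma(f)=\ord(f\circ\gamma)$, and
$|v_\gamma|=\ord\gamma$.

Let $\Pol\subset\CC[z]$ be the space of polynomials of degree at most
$d$.

\begin{definition}
A basis $e_0=1,e_1,\dots,e_s$ of $\Pol$ is {\it adapted} to $v$ if for
every nonzero $f=\sum\lambda_je_j$ one has
$$\deg f=\max_{\lambda_j\ne0}\deg e_j
\qquad\text{and}\qquad v(f)=\min_{\lambda_j\ne0}v(e_j).$$
\end{definition}

Adapted bases exist, because two flags in a finite-dimensional vector
space can always be split by a common basis. Let $r$ be a real
polynomial of degree at most $d$. In an adapted basis it has a unique
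expansion
\begin{equation}\label{expansion}
r=\sum_{j,k}c_{jk}\,e_j\overline{e_k},\qquad\text{and}\quad
c_{jk}\ne0\ \Longrightarrow\ \deg e_j+\deg e_k\le d .
\end{equation}
To see the last property, expand both factors of each monomial
$z^\alpha\bar z^\beta$ of $r$. We put
$$v(r)=\min\{v(e_j)+v(e_k)\mid c_{jk}\ne0\}.$$
This is the largest $a\in\RR\cup\{\infty\}$ such that $r$ is a sum of
products $f\bar g$ with $f,g\in\Pol$ and $v(f)+v(g)\ge a$. Hence $v(r)$
does not depend on the adapted basis. The {\it holomorphic part} of $r$
is the sum of its monomials which do not involve $\bar z$.

\begin{lemma}\label{arcs}
Assume that $r(0)=0$, and let $h$ be the holomorphic part of $r$. Let
$\gamma$ be an arc and $(e_j)$ a basis adapted to $v_\gamma$. Then
$e_j(0)=0$ for $j\ge1$, and
$$r=h+\bar h+\sum_{j,k\ge1}c_{jk}\,e_j\overline{e_k},\qquad
v_\gamma(h)\ge v_\gamma(r)=\ord(r\circ\gamma).$$
\end{lemma}

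\begin{proof}
Two power series in one variable $t$ with the same finite order have a
nontrivial linear combination of larger order. So the finite numbers
among the $v_\gamma(e_j)$ are pairwise distinct. Since
$v_\gamma(e_0)=0$, all other $e_j$ vanish at the origin. It follows
that $c_{00}=0$ and $h=\sum_jc_{j0}e_j$. This gives the formula for $r$
and the inequality. Finally, those series
$(e_j\overline{e_k})\circ\gamma$ which are not zero have pairwise
distinct leading monomials $t^{v_\gamma(e_j)}\bar t^{\,v_\gamma(e_k)}$.
The ones of least degree therefore do not cancel in $r\circ\gamma$.
\end{proof}

\subsection{Divisorial valuations}\label{divisorial}

This subsection and the next one are used only in
Section~\ref{pscsection}. Let $S\subset\CC^n$ be an irreducible variety
of dimension $m\ge1$ through the origin, and let $F$ be its function
field. A real-valued valuation of $F$ which is trivial on $\CC$ induces
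a valuation on $\CC[z]$, denoted by the same letter. It is
{\it divisorial} if it is a positive rational multiple of $\ord_E$ for
a prime divisor $E$ on a smooth model of $F$. Nonzero elements
$y_1,\dots,y_l$ of $F$ are called {\it $v$-independent} if
$$v\Big(\sum_\alpha\lambda_\alpha y^\alpha\Big)
=\min_{\lambda_\alpha\ne0}v(y^\alpha)$$
for all nonzero complex polynomials $\sum\lambda_\alpha y^\alpha$. In
other words, their initial forms are algebraically independent.

For a nontrivial valuation $v$ with rational values, the following
conditions are equivalent (see \cite[Chapter VI]{ZS} and
\cite[Lemma 2.45]{KM}):
\begin{itemize}
\item $v$ is divisorial;
\item the residue field of $v$ has transcendence degree $m-1$ over
$\CC$;
\item $F$ contains $m$ elements which are $v$-independent.
\end{itemize}
In this case any $v$-independent family can be completed to one with
$m$ elements.

\begin{lemma}\label{rees}
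Let $\mathfrak a$ be an ideal of $\CC[S]$ whose only zero is the
origin, and let $\gamma$ be an arc in $S$. Then there is a centered
divisorial valuation $v$ of $F$ such that
$|v|/v(\mathfrak a)\le\ord\gamma/v_\gamma(\mathfrak a)$.
\end{lemma}

\begin{proof}
Let $p/q$ be the minimum of $|\ord_E|/\ord_E(\mathfrak a)$ over the
prime divisors $E$ lying over the origin in the normalized blow-up of
$\mathfrak a$. Each $z_i^q$ is then integral over $\mathfrak a^p$ (see
\cite[Section 9.6.A]{Laz}). Hence
$q\ord\gamma\ge p\,v_\gamma(\mathfrak a)$.
\end{proof}

\subsection{Paths of valuations}\label{paths}

Let $K$ be a complete algebraically closed non-Archimedean field with
value group $\QQ$, and let $X$ be a smooth connected projective curve
over $K$. The points $x$ of the Berkovich space $X^{\rm an}$ which are
not in $X(K)$ are the real-valued valuations $v_x$ of $K(X)$ extending
that of $K$. Such a point is {\it of type $2$} if its residue field is
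transcendental over the residue field of $K$; its values are then
rational. We use the following standard facts (see \cite{Ber} and
\cite{BPR}).

\begin{enumerate}
\item[(P1)] Let $x_0$ be a point of type $2$ and let $f\in K(X)$ be
nonconstant. There is an injective path from $x_0$ to a pole of $f$
along which $v_x(f)$ is nonincreasing. It is obtained by lifting,
through the finite open map $f$, the segment of $(\PP^1)^{\rm an}$
which joins $f(x_0)$ to $\infty$. Points of type $2$ are dense in this
path.
\item[(P2)] An injective path between two points of type $2$ is, apart
from finitely many points, a finite union of skeleta of open annuli. If
$T$ is a coordinate on such an annulus, its skeleton is parametrized by
$\sigma=v_x(T)$. The value of an analytic function $\sum a_lT^l$ at the
point $\sigma$ is $\min_l(v(a_l)+l\sigma)$.
\end{enumerate}

\section{Upper bound for the type}\label{upper}

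\subsection{A weighted \L ojasiewicz inequality}

The next statement is close to the effective \L ojasiewicz inequalities
of \cite{Bro} and \cite{JKS}, but the order of each polynomial is
weighted by its degree. The proof is a descent through irreducible
components, in the manner of Nesterenko's elimination method (see
\cite[Chapter 3]{NP} and \cite{Bro}).

\begin{proposition}\label{loj}
Let $G$ be a finite set of nonconstant polynomials whose common zero
set contains no algebraic curve through the origin. Let $\gamma$ be an
arc and let $\theta$ be a positive real number such that
$$v_\gamma(g)\ge\theta\deg g\qquad\text{for all }g\in G.$$
Then $G$ contains $n-1$ distinct elements the product of whose degrees
is at least $\theta/\ord\gamma$.
\end{proposition}

\begin{proof}
Define finite sets $\VV_k$ of irreducible $k$-dimensional varieties as
follows. Put $\VV_n=\{\CC^n\}$. Let $\VV_{k-1}$ consist of the
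irreducible components of all intersections $V\cap\{g=0\}$, where
$V\in\VV_k$ and $g\in G$ does not vanish identically on $V$. We regard
$\gamma$ as a point with coordinates in the field $\Omega$ of Puiseux
series. The order of a vector of $\Omega^n$ is the least order of its
coordinates.

{\it Choice of coordinates.} There are linear coordinates
$x_1,\dots,x_n$ with the following properties, where
$\pi_k=(x_1,\dots,x_k)$.
\begin{enumerate}
\item[(a)] For $V\in\VV_k$, the forms $x_1,\dots,x_k$ have no common
zero on the part at infinity of the projective closure of $V$. In
particular $\pi_k:V\to\CC^k$ is finite.
\item[(b)] For $V\in\VV_k$ with $k<n$, and for $\beta\in V(\Omega)$
with $\pi_k(\beta)=\pi_k(\gamma)$, one has
$\ord x_{k+1}(\beta-\gamma)=\ord(\beta-\gamma)$.
\end{enumerate}
Indeed, choose the forms one after another. For (a) it suffices that
each new form does not vanish identically on any of finitely many
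projective varieties. Once $x_1,\dots,x_k$ are chosen, (b) involves
finitely many points $\beta$, and asks that $x_{k+1}$ does not vanish
on the leading coefficients of the nonzero vectors $\beta-\gamma$.

For $V\in\VV_k$ with $k<n$, the image $\pi_{k+1}(V)$ is a hypersurface
of $\CC^{k+1}$. Let $p_V(x_1,\dots,x_{k+1})$ be its irreducible
equation, and put
$$\rho(V)=\frac{v_\gamma(p_V)}{\deg p_V}\in[0,\infty].$$

{\it Norms.} Let $D\le\deg V$ be the degree of the map
$\pi_k:V\to\CC^k$, and let $\Nm:\CC[V]\to\CC[x_1,\dots,x_k]$ be the
norm. By (a) one has $\|z\|\le C(1+\|\pi_k(z)\|)$ on $V$ for some
constant $C$. So $\deg\Nm(f)\le D\deg f$ for every polynomial $f$. For
the same reason the characteristic polynomial of $x_{k+1}$, which is a
power of $p_V$ up to a constant, has total degree $D$.

There are points $\beta_1,\dots,\beta_D\in V(\Omega)$ over
$\pi_k(\gamma)$ such that
$$\Nm(f)(\pi_k(\gamma))=\prod_if(\beta_i)\qquad\text{for all }f.$$
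To obtain them, let $B$ be the integral closure of
$\CC[x_1,\dots,x_k]$ in a Galois closure of $\CC(V)$. Extend the
evaluation at $\pi_k(\gamma)$ to a homomorphism $B\to\Omega$, and
compose it with the $D$ embeddings of $\CC[V]$ in $B$. By integrality
the $\beta_i$ have nonnegative order. Property (b) gives
\begin{equation}\label{rho}
D\rho(V)=\sum_{i=1}^D\ord(\beta_i-\gamma).
\end{equation}
If $\rho(V)>0$, then some $\beta_i$ has positive order, so $V$ contains
the origin. If $V=\{0\}$, then $\rho(V)=\ord\gamma$.

{\it One step of the descent.} Suppose that $1\le k<n$ and $\rho(V)>0$.
Since $0\in V$, some $g\in G$ does not vanish identically on $V$. For
each $i$ we have
$\ord g(\beta_i)\ge\min(v_\gamma(g),\ord(\beta_i-\gamma))$. Summing
over $i$ and using \eqref{rho}, we get
$$v_\gamma(\Nm(g))\ge\min\big(\theta\deg g,\ D\rho(V)\big)>0 .$$
Thus $\Nm(g)$ is a nonconstant polynomial of degree at most $D\deg g$.
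Its zero set is $\pi_k(V\cap\{g=0\})$, so its irreducible factors are
the polynomials $p_W$ of the components $W$ of $V\cap\{g=0\}$. One of
these components therefore satisfies
\begin{equation}\label{step}
\rho(W)\ge\min\Big(\frac{\theta}{\deg V},\ \frac{\rho(V)}{\deg g}\Big).
\end{equation}

{\it Conclusion.} Take any $g_1\in G$. One of its irreducible factors
defines a variety $V_1\in\VV_{n-1}$ with $\rho(V_1)\ge\theta$.
Repeating the previous step, we obtain $g_2,\dots,g_n\in G$ and
components $V_j\in\VV_{n-j}$ of $V_{j-1}\cap\{g_j=0\}$. The $g_j$ are
distinct, since $g_1,\dots,g_{j-1}$ vanish on $V_{j-1}$ and $g_j$ does
not. Put $d_j=\deg g_j$. By B\'ezout's inequality
$\deg V_j\le d_1\cdots d_j$, and \eqref{step} gives by induction
$$\rho(V_j)\ge\theta\,\frac{\min(d_1,\dots,d_j)}{d_1\cdots d_j}.$$
The point $V_n$ is thus the origin, and $\rho(V_n)=\ord\gamma$. It
remains to omit a polynomial of least degree from $g_1,\dots,g_n$.
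\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{main}}

As in \cite{DA82} and \cite{DA83}, we attach to an arc a family of
holomorphic polynomials whose common zeros lie on the hypersurface. The
adapted basis lets us keep track of their orders and their degrees at
the same time. We treat several equations at once.

\begin{proposition}\label{bound}
Let $d\ge2$ and $1\le c\le n-1$. Let $r_1,\dots,r_c$ be real
polynomials of degree at most $d$ which vanish at the origin. If their
common zero set contains no arc, then every arc $\gamma$ satisfies
$$\min_i\ord(r_i\circ\gamma)\le d^{c+1}(d-1)^{n-c-1}\ord\gamma .$$
\end{proposition}

\begin{proof}
The left-hand side is a positive integer $N$. Put $\theta=N/d$, and let
$(e_j)$ be a basis adapted to $v_\gamma$. Let $G$ consist of the
nonzero holomorphic parts $h_i$ of the $r_i$, together with all $e_j$
such that
$$1\le\deg e_j\le d-1\qquad\text{and}\qquad
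v_\gamma(e_j)\ge\theta\deg e_j .$$
By Lemma~\ref{arcs} we also have $v_\gamma(h_i)\ge N\ge\theta\deg h_i$.

Consider a term $e_j\overline{e_k}$ with $j,k\ge1$ which occurs in some
$r_i$. By \eqref{expansion} both degrees lie between $1$ and $d-1$, and
by Lemma~\ref{arcs}
$$v_\gamma(e_j)+v_\gamma(e_k)\ge N\ge\theta(\deg e_j+\deg e_k).$$
Hence $e_j$ or $e_k$ belongs to $G$. It follows that all $r_i$ vanish
on the common zero set of $G$. So this set contains no curve through
the origin, and Proposition~\ref{loj} applies. At most $c$ elements of
$G$ have degree $d$, whence
$\theta\le d^c(d-1)^{n-1-c}\ord\gamma$.
\end{proof}

The upper bound in Theorem~\ref{main} is the case $c=1$. The
proposition also shows that an algebraic hypersurface which contains no
arc has finite type.

\section{Hypersurfaces of maximal type}\label{examples}

\subsection{The construction}

For $d=2$ the hypersurface \eqref{chain} will do. Assume that $d\ge3$,
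and put $e=d-1$ and $m=n-1$. Denote the coordinates of $\CC^n$ by
$z_1,\dots,z_m,w$. Put
$$f_i=z_i-z_{i-1}^e\quad(2\le i\le m),\qquad
P=z_m^d+\sum_{i=2}^mz_{i-1}f_i,$$
and let $M_{n,d}$ be the hypersurface defined by
\begin{equation}\label{example}
\re\Big(w-P+\bar w\,w^e+\sum_{i=2}^m\bar z_if_i\Big)=0 .
\end{equation}
This equation has degree $d$, and its differential at the origin is not
zero.

The sum $\sum z_{i-1}f_i$ in $P$ is there to keep arcs out of
$M_{n,d}$. To exploit it we need a lemma. We say that a power series in
$t$ is {\it supported} in a set $A$ if the exponents of all its nonzero
terms belong to $A$.

\begin{lemma}\label{support}
Let $e\ge2$, and let $A$ be a possibly empty set of positive integers
which is closed under addition. Let $x_0,\dots,x_q,y$ be convergent
power series in $t$ without constant term such that
$$\re\Big(\bar y\,y^e+\sum_{i=1}^q\bar x_i(x_i-x_{i-1}^e)\Big)=0 .$$
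If $x_0^e$ is supported in $A$, then so are $x_1,\dots,x_q$ and $y$.
\end{lemma}

\begin{proof}
Suppose not, and let $\mu$ be the least exponent outside $A$ which
occurs in one of $x_1,\dots,x_q,y$. Let $a_1,\dots,a_q,b$ be the
coefficients of $t^\mu$ in these series. They are not all zero.

The exponent $\mu$ does not occur in $x_1^e,\dots,x_q^e,y^e$. Indeed,
it would otherwise be a sum of $e$ smaller exponents occurring in one
of the series, and these belong to $A$. It does not occur in $x_0^e$
either. Taking the coefficient of $\bar t^\mu$ in the given identity,
we thus obtain
$$\bar b\,y^e+\sum_{i=1}^q\bar a_i(2x_i-x_{i-1}^e)=0 .$$
The coefficient of $t^\mu$ in this series is $2\sum|a_i|^2$. So all
$a_i$ vanish, and $\bar b\,y^e=0$. This is impossible, since now
$b\ne0$ and therefore $y\ne0$.
\end{proof}

\begin{proposition}\label{noarc}
The hypersurface $M_{n,d}$ contains no arc.
\end{proposition}

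\begin{proof}
Suppose that it contains an arc, and regard $z_i$, $w$, $f_i$ and $P$
as power series in $t$. Separating the terms of \eqref{example} which do
not involve $\bar t$, we find
\begin{equation}\label{two}
w=P,\qquad\re\Big(\bar w\,w^e+\sum_{i=2}^m\bar z_if_i\Big)=0 .
\end{equation}
If $z_1=0$, then Lemma~\ref{support} with $A=\emptyset$ shows that all
coordinates vanish. So $z_1\ne0$, and after a change of parameter
$z_1=t^\nu$.

We prove by induction that $f_i=0$ for $2\le i\le m$. Assume that
$f_j=0$ for $2\le j<i$. Then $z_{i-1}=t^a$ with $a=\nu e^{i-2}$. Let
$A$ be the set of positive multiples of $ea$. By Lemma~\ref{support},
applied with $x_0=z_{i-1}$, the series $z_i,\dots,z_m,w$ are supported
in $A$. Hence so are $f_i,\dots,f_m$, and so is
$$t^af_i=w-z_m^d-\sum_{j>i}z_{j-1}f_j .$$
Since $a$ is not a multiple of $ea$, this forces $f_i=0$.

Now \eqref{two} reads $w=z_m^d$ and $\re(\bar w\,w^e)=0$. The first
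equation shows that $w$ is a power of $t$, which contradicts the
second.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Let $d\ge3$. By Propositions~\ref{noarc} and~\ref{bound}, the type of
$M_{n,d}$ is at most $d^2(d-1)^{n-2}$. Consider the arc of order $1$
given by
$$z_i=t^{e^{i-1}}\quad(1\le i\le m),\qquad w=t^{de^{m-1}} .$$
Along this arc the left-hand side of \eqref{example} reduces to
$\re(\bar w\,w^e)$, whose order is $d^2e^{m-1}=d^2(d-1)^{n-2}$.

To settle the case $d=2$, and for later use, let us examine
\eqref{chain} for any $d\ge2$. Along an arc contained in this
hypersurface the holomorphic part $z_2-z_1^d$ would vanish. Then every
squared term would vanish, and so would all coordinates. The type is
therefore finite. The arc given by $z_1=t$ and $z_i=t^{db^{i-2}}$ for
$i\ge2$ shows that it is at least $2db^{n-1}$. For $d=2$ this number is
$4$, as required. \qed

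\section{Pseudoconvex hypersurfaces}\label{pscsection}

The left-hand side of \eqref{chain} is plurisubharmonic, and we have
just seen that the type of this hypersurface is finite and at least
$2d\half^{n-1}$. So only the upper bound of Theorem~\ref{psc} remains
to be proved.

In this section $M=\{r=0\}$ is algebraic of degree at most $d$ and has
finite type $\Delta$. We assume that the complex Hessian of $r$ is
positive semidefinite on the complex tangent spaces of $M$ near the
origin. The holomorphic part $h$ of $r$ has nonzero differential at the
origin. Let $S$ be the irreducible component of $\{h=0\}$ through the
origin. It has dimension $m=n-1$ and degree at most $d$. Denote its
function field by $F$.

The idea is to move a valuation of $F$, without decreasing
$v(r)/|v|$ from one stage to the next, until it is controlled by $m$
polynomials of degree at most $d/2$.

\subsection{Auxiliary statements}

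The first lemma is known; it is essentially the positivity property
studied in \cite{DA82} and \cite{DA18}. We include the short proof.

\begin{lemma}\label{positive}
Let $\gamma$ be an arc in $S$, and put $N=\ord(r\circ\gamma)$. Then $N$
is even, and the monomial $(t\bar t)^{N/2}$ occurs in $r\circ\gamma$.
\end{lemma}

\begin{proof}
Let $Q$ be the homogeneous part of degree $N$ of $r\circ\gamma$. Since
$h\circ\gamma=0$, it contains neither $t^N$ nor $\bar t^N$, so it is
not harmonic. Choose $u\in\CC^n$ with $dh(0)u=1$, and put
$\phi(t,\zeta)=r(\gamma(t)+\zeta u)$. The hypersurface $\{\phi=0\}$ of
$\CC^2$ is smooth near the origin. It is pseudoconvex there, since its
Levi form is the pull-back of that of $M$. As $\epsilon\to0$, the
functions $\epsilon^{-N}\phi(\epsilon t,\epsilon^N\zeta)$ converge to
$2\re\zeta+Q(t)$, with all derivatives, uniformly on compact sets. So
$\{2\re\zeta+Q(t)=0\}$ is pseudoconvex, which means that $Q$ is
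subharmonic. The Laplacian of $Q$ is thus homogeneous, nonnegative and
not identically zero, and its mean over the unit circle is positive.
Only a monomial $(t\bar t)^{N/2}$ of $Q$ can contribute to this mean.
\end{proof}

\begin{lemma}\label{middle}
Let $v$ be a centered divisorial valuation of $F$. Then
$v(r)\le\Delta|v|$. Moreover, every basis adapted to $v$ contains a
polynomial $g$ such that $\deg g\le\half$ and $v(g)=v(r)/2$.
\end{lemma}

\begin{proof}
We may assume that $v=\ord_E$, where $E$ is a prime divisor on a smooth
model which maps to $S$. The image of $E$ is the origin. The number
$v(r)$ is finite, for otherwise $r$ would vanish on $S$.

Choose holomorphic coordinates $(t,\xi)$ near a general point of $E$
such that $E=\{t=0\}$. Each element of the adapted basis which does not
vanish on $S$ can be written as
$$e_j=t^{v(e_j)}\big(\varepsilon_j(\xi)+O(t)\big).$$
Since the basis is adapted, the holomorphic functions $\varepsilon_j$
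with a given value of $v(e_j)$ are linearly independent. So the
products $\varepsilon_j\overline{\varepsilon_k}$ with given values of
$v(e_j)$ and $v(e_k)$ are linearly independent as well.

Let $\gamma_\xi$ be the arc in $S$ obtained by fixing $\xi$. The series
$r\circ\gamma_\xi$ has no term of degree less than $v(r)$. For
$a+b=v(r)$, its coefficient of $t^a\bar t^b$ is
$$\sum_{v(e_j)=a,\ v(e_k)=b}c_{jk}\,
\varepsilon_j(\xi)\overline{\varepsilon_k(\xi)} .$$
Hence for general $\xi$ one has $\ord(r\circ\gamma_\xi)=v(r)$ and
$\ord\gamma_\xi=|v|$. This proves the inequality. By
Lemma~\ref{positive}, there are $j$ and $k$ with $c_{jk}\ne0$ and
$v(e_j)=v(e_k)=v(r)/2$. By \eqref{expansion}, one of $e_j$ and $e_k$
has degree at most $\half$.
\end{proof}

\begin{lemma}\label{start}
Let $\gamma$ be any arc in $\CC^n$, and put $N=\ord(r\circ\gamma)$ and
$\nu=\ord\gamma$. If $N>\nu$, there is a centered divisorial valuation
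$v$ of $F$ with $v(r)=2$ and $|v|\le2\nu/N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{arcs} we have $v_\gamma(h)\ge N$. Since $h$ is one of a
system of local coordinates at the origin, there is an arc $\gamma'$ in
$S$ with $\gamma'-\gamma=O(t^N)$. Its order is $\nu$.

Let $(e_j)$ be adapted to $v_\gamma$, and put
$\omega_j=\min(v_\gamma(e_j),N)$. Then $v_{\gamma'}(e_j)\ge\omega_j$,
and $\omega_j+\omega_k\ge N$ whenever $c_{jk}\ne0$. Let $L$ be a common
multiple of the positive integers $\omega_j$, $j\ge1$. Let
$\mathfrak a\subset\CC[S]$ be the ideal generated by the powers
$e_j^{L/\omega_j}$, $j\ge1$. Its only zero is the origin, and
$v_{\gamma'}(\mathfrak a)\ge L$. Lemma~\ref{rees} provides a centered
divisorial valuation $v$ which, after scaling, satisfies
$v(\mathfrak a)=L$ and $|v|\le\nu$. Then $v(e_j)\ge\omega_j$ for all
$j$, so $v(r)\ge N$. It remains to multiply $v$ by $2/v(r)$.
\end{proof}

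\subsection{Moving the valuation}

\begin{definition}
A {\it frame} of length $\tau$ consists of a centered divisorial
valuation $v$ of $F$ with $v(r)=2$, and of polynomials
$g_1,\dots,g_\tau$ of degree at most $\half$ which are $v$-independent
on $S$ and satisfy $v(g_i)=1$.
\end{definition}

\begin{proposition}\label{move}
Let $(v;g_1,\dots,g_\tau)$ be a frame with $1\le\tau<m$. Then there is
a frame $(v';g_1,\dots,g_{\tau+1})$ with $|v'|\le|v|$.
\end{proposition}

\begin{proof}
Complete $g_1,\dots,g_\tau$ to a $v$-independent family
$y_1,\dots,y_{m-1}$ in $F$, and put $F_0=\CC(y_1,\dots,y_{m-1})$.
Extend $v$ to an algebraic closure of $F$. Let $\overline{F_0}$ be the
algebraic closure of $F_0$ in it, and let $K$ be the completion of
$\overline{F_0}$. The value group of $K$ is $\QQ$, and its residue
field has transcendence degree $m-2$ over $\CC$. The compositum
$\overline{F_0}F$ is the function field of a smooth projective curve
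over $\overline{F_0}$. Let $X$ be the base change of this curve to $K$.

The valuation $v$ defines a point $x_0\in X^{\rm an}$ of type $2$.
Every $v_x$ restricts to a valuation of $F$ which agrees with $v$ on
$F_0$. If $x$ is of type $2$, this restriction is divisorial. Indeed,
$\overline{F_0}F$ is dense in $K(X)$ and algebraic over $F$, so the
residue field of the restriction has transcendence degree $m-1$.

{\it The path.} There is an injective path from $x_0$ to a pole of some
coordinate along which $|v_x|\le|v|$. To find it, choose $i$ with
$v(z_i)=|v|$. If $z_i$ is nonconstant on $X$, apply (P1) to $z_i$.
Otherwise $v_x(z_i)=|v|$ for all $x$, and we apply (P1) to any
coordinate which is nonconstant on $X$. We stop the path at a point
$x_1$ of type $2$ with $|v_{x_1}|<0$, and denote the resulting segment
by $I$.

{\it Adapted bases along the path.} Fix $x\in I$ and one side of $x$ in
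$I$. We claim that there is a basis $(e_j)$ of $\Pol$ which is adapted
to $v_y$ for $y=x$ and for all $y$ close to $x$ on this side, and such
that the functions $y\mapsto v_y(e_j)$ are affine or identically
infinite there.

By (P2), these points $y\ne x$ form the skeleton of an annulus with a
coordinate $T$. We may assume that the $z_i$ have no poles on this
annulus, and that $\sigma=v_y(T)$ decreases to a number $\sigma_0$ as
$y$ tends to $x$. A polynomial $f\in\Pol$ which is not zero on $S$ has
finitely many zeros on $X$. So for $\sigma>\sigma_0$ close to
$\sigma_0$, one fixed term $a_lT^l$ of its Laurent series has strictly
smaller value than all the others. Call it the leading term, and put
$$\tilde v(f)=\big(v(a_l)+l\sigma_0,\ l\big)\in\RR\times\ZZ .$$
Put $\tilde v(f)=\infty$ if $f$ vanishes on $S$. With the lexicographic
order, $\tilde v$ defines a flag of complex subspaces of $\Pol$. Choose
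a basis $(e_j)$ which splits both this flag and the degree flag.

For $\sigma$ close to $\sigma_0$, each of the finitely many $e_j$ which
are not zero on $S$ is dominated by its leading term. Consider a
complex linear combination of these $e_j$, and those of its leading
terms which have the least value. Terms with different exponents $l$ do
not cancel, by the formula in (P2). Terms with the same exponent come
from basis elements with the same $\tilde v$, and they do not cancel by
the choice of the basis. Thus the basis is adapted to $v_y$. It is also
adapted to $v_x$, because $v_y(f)$ is continuous in $y$ for each $f$.
This proves the claim.

In particular $v_y(r)$ is a continuous function on $I$, and it is
affine on a small interval on each side of each point.

{\it The new frame.} Let $J$ be the largest initial interval of $I$ on
which $|v_y|>0$. By Lemma~\ref{middle} the inequality
$v_y(r)\le\Delta|v_y|$ holds at the points of type $2$ of $J$, and so
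on all of $J$. Since $|v_y|$ tends to $0$ at the end of $J$, there are
points of $J$ with $v_y(r)<2$. Let $x\in J$ be their infimum, and put
$v'=v_x$. Then $v'$ is centered, $|v'|\le|v|$ and $v'(r)=2$. Moreover,
$v_y(r)$ is affine and strictly decreasing just after $x$.

Take the basis given by the claim on this side of $x$, and apply
Lemma~\ref{middle} to a sequence of points $y$ of type $2$ tending to
$x$ from this side. One and the same basis element $g$, of degree at
most $\half$, satisfies $v_y(g)=v_y(r)/2$ for infinitely many of them.
Hence $v'(g)=1$, and $v_y(g)$ is affine and nonconstant just after $x$.

Consider a finite sum $\sum\alpha_ig^i$ with $\alpha_i\in F_0$ not all
zero. The values of its nonzero terms are affine functions of $y$ with
distinct slopes. They are therefore pairwise distinct for $y\ne x$
close to $x$, and the value of the sum is their minimum. In the limit,
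$$v'\Big(\sum_i\alpha_ig^i\Big)=\min_i\big(v(\alpha_i)+i\big).$$
So $y_1,\dots,y_{m-1},g$ are $v'$-independent. Their values are
rational and $F$ is finite over $F_0(g)$, so $v'$ has rational values
and is divisorial. We put $g_{\tau+1}=g$.
\end{proof}

\subsection{Proof of Theorem~\ref{psc}}

Let $\gamma$ be an arc, and put $N=\ord(r\circ\gamma)$ and
$\nu=\ord\gamma$. We may assume that $N>\nu$. Lemmas~\ref{start}
and~\ref{middle} give a frame of length $1$ whose valuation satisfies
$|v|\le2\nu/N$. By Proposition~\ref{move}, there is a frame
$(v;g_1,\dots,g_m)$ which satisfies the same inequality.

The polynomials $g_1,\dots,g_m$ are algebraically independent on $S$.
By B\'ezout's inequality,
$$[F:\CC(g_1,\dots,g_m)]\le\deg S\cdot\prod_i\deg g_i\le d\half^{n-1}.$$
The value group of $v$ on $\CC(g_1,\dots,g_m)$ is $\ZZ$. Its value
group on $F$ is thus $\frac1q\ZZ$, where the ramification index $q$ is
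at most the degree of the extension. Since $|v|$ is a positive element
of this group,
$$\frac{2\nu}{N}\ge|v|\ge\frac1{d\half^{n-1}} .$$
Therefore $N/\nu\le2d\half^{n-1}$. \qed

\section{Submanifolds of higher codimension}\label{codimsection}

{\bf Proof of Theorem~\ref{codim}.} The upper bound is
Proposition~\ref{bound}, and the case $c=1$ is Theorem~\ref{main}. Let
$c\ge2$. Put $m=n-c$, and denote the coordinates of $\CC^n$ by
$z_1,\dots,z_m,w_1,\dots,w_c$. If $d\ge3$, take $f_i$ and $P$ as in
Section~\ref{examples} and put
$$r_1=\re\Big(w_1-P+\sum_{i=2}^m\bar z_if_i\Big).$$
If $d=2$, put $r_1=\re(w_1-z_1^2)+\sum_{i=2}^m|z_i|^2$. In both cases
put
$$r_j=\re(w_j-w_{j-1}^d)\quad(1<j<c),\qquad
r_c=\re(w_c-w_{c-1}^d+\bar w_c\,w_c^{d-1}).$$
These polynomials have degree at most $d$ and define a generic
submanifold $M$ of codimension $c$.

Suppose that $M$ contains an arc. Along it the holomorphic parts of
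$r_2,\dots,r_c$ vanish, so $w_j=w_{j-1}^d$ for $j\ge2$. The equation
$r_c=0$ then gives $w_c=0$, and hence $w_1=\dots=w_c=0$. If $d\ge3$, it
follows that $(z_1,\dots,z_m,0)$ is an arc in $M_{m+1,d}$, contrary to
Proposition~\ref{noarc}. If $d=2$, the equation $r_1=0$ shows directly
that all $z_i$ vanish. So $M$ contains no arc, and its type is finite
by Proposition~\ref{bound}.

Finally, put $z_1=t$. For $2\le i\le m$ put $z_i=z_{i-1}^{d-1}$ if
$d\ge3$, and $z_i=0$ if $d=2$. For $1\le j\le c$ put
$w_j=t^{d^j(d-1)^{m-1}}$. Along this arc $r_1,\dots,r_{c-1}$ vanish
identically, and $r_c$ has order $d^{c+1}(d-1)^{n-c-1}$. \qed

\end{document}
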